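\documentclass[a4paper, 11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{ex}[defin]{Example}
\theoremstyle{plain}
\newtheorem{theo}[defin]{Theorem}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pack}{Pack}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Geod}{Geod}
\DeclareMathOperator{\MD}{MD}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cB}{\overline{B}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\hcov}{h_{\mathrm{Cov}}}
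\newcommand{\hlip}{h_{\textup{Lip-top}}}

\title{Entropies of non-positively curved metric spaces\\ without a packing condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\footnotesize
We prove that the Lipschitz-topological entropy of the geodesic flow, the covering entropy at any scale and the volume entropy of homogeneous measures coincide in every proper metric space with a geodesically complete convex bicombing. In finite dimension they also equal the volume entropy of the natural Hausdorff measure, and in the Gromov-hyperbolic case the Minkowski dimension of the boundary. This removes the packing condition from a theorem of Cavallucci, and it applies to every Hadamard manifold, with no lower bound on the curvature. The proof rests on two inequalities between packing numbers at different scales, whose constants do not depend on the space.
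\end{abstract}

\tableofcontents

\section{Introduction}

The exponential growth of a non-positively curved space can be measured by counting geodesics, by counting the points of a net, or by computing volumes. The three methods give the same number for universal covers of compact spaces, by Manning's theorem \cite{Man79} and its extension to geodesically complete CAT$(0)$ spaces by Ricks \cite{Ric21}. Cavallucci \cite{Cav21} showed that the cocompact action can be replaced by a weak lower bound on the curvature, namely a uniform packing condition. This paper has two aims:
\begin{itemize}
\item[-] to show that no lower bound of any kind is needed;
\item[-] to extend the equality to the natural volume of the space, even when the volume of unit balls is unbounded.
\end{itemize}

\noindent We work in the setting of \cite{Cav21}. A \emph{GCB-space} $(X,\sigma)$ is a complete metric space with a convex, consistent, reversible and geodesically complete geodesic bicombing; the definitions are recalled in Section \ref{sec-gcb}. Hadamard manifolds, Banach spaces, and complete, geodesically complete CAT$(0)$ or Busemann spaces are examples. The space is \emph{packed} if, for some $P_0$ and $r_0$, no ball of radius $3r_0$ contains more than $P_0$ points at mutual distance greater than $2r_0$. Packed GCB-spaces are proper and finite-dimensional. We will only assume properness.

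For a positive function $F$ we write
$$\gr F(T)=\limsup_{T\to+\infty}\frac1T\log F(T).$$
This gives the upper version of each entropy. \emph{All statements and proofs are equally valid for the lower versions}, obtained by using the limit inferior throughout. The value $+\infty$ is allowed.

\subsection{Lipschitz-topological entropy of the geodesic flow}
Let $\Geod_\sigma(X)$ be the space of parametrized $\sigma$-geodesic lines, with the compact-open topology and the flow $\Phi_t\gamma=\gamma(\cdot+t)$. A metric $\mathsf d$ inducing this topology is \emph{geometric} if the map $\gamma\mapsto\gamma(0)$ is Lipschitz. Put $\mathsf d^T(\gamma,\gamma')=\max_{0\le t\le T}\mathsf d(\Phi_t\gamma,\Phi_t\gamma')$. The invariant introduced in \cite{Cav21} is
$$\hlip(\Geod_\sigma(X))=\inf_{\mathsf d}\,\sup_{\mathcal K}\,\lim_{r\to0}\,\gr\Cov_{\mathsf d^T}(\mathcal K,r).$$
Here $\mathsf d$ runs over the geometric metrics, $\mathcal K$ runs over the compact sets of lines, and $\Cov$ is the covering number.

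\subsection{Covering and volume entropy}
The \emph{covering entropy at scale $r$} and the \emph{volume entropy} of a Borel measure $\mu$ are
$$\hcov(X,r)=\gr\Cov(\cB(x,T),r),\qquad h_\mu(X)=\gr\mu(\cB(x,T)).$$
Neither depends on $x\in X$. In a general metric space the first one depends on $r$. It is known to be independent of $r$ for packed GCB-spaces \cite{Cav21} and for spaces of bounded geometry \cite[Lemma 2.2]{Cav24}.

We consider two kinds of measures. A measure $\mu$ is \emph{homogeneous} if there are $H,r>0$ with $H^{-1}\le\mu(\cB(y,r))\le H$ for all $y\in X$. The \emph{natural measure} is
$$\mu_X=\sum_{k\ge1}\Haus^k|_{X^k},$$
where $X^k$ is the set of points at which the local Hausdorff dimension is $k$, and the Hausdorff measure $\Haus^k$ is normalized to be the Lebesgue measure on $\mathbb R^k$. On a Riemannian manifold $\mu_X$ is the volume. On a CAT$(0)$ space it is the canonical measure of Lytchak and Nagano \cite{LN19}. For a proper, geodesically complete, finite-dimensional CAT$(0)$ space, $\mu_X$ is homogeneous only if $X$ is packed \cite[Theorem 4.9]{CS22}. So outside the packed case a theorem on homogeneous measures says nothing about the volume.

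\subsection{Minkowski dimension of the boundary}
If $X$ is Gromov-hyperbolic, let $\Cov(\partial X,e^{-T})$ be the least number of sets of the form $\{z'\in\partial X:(z,z')_x>T\}$, with $z\in\partial X$, that cover $\partial X$. The \emph{visual Minkowski dimension} of the boundary is
$$\MD(\partial X)=\gr\Cov(\partial X,e^{-T}).$$

\subsection{Equality of the entropies}
Our main result is the following.

\begin{theorem}\label{A}
Let $(X,\sigma)$ be a proper \textup{GCB}-space. Then $\hcov(X):=\hcov(X,r)$ does not depend on $r>0$, and
$$\hlip(\Geod_\sigma(X))=\hcov(X)=h_\mu(X)$$
for every homogeneous measure $\mu$ on $X$. Moreover:
\begin{itemize}
\item[(i)] if $X$ has finite Hausdorff dimension then $h_{\mu_X}(X)=\hcov(X)$;
\item[(ii)] if $X$ is Gromov-hyperbolic then $\MD(\partial X)=\hcov(X)$.
\end{itemize}
\end{theorem}

For packed spaces the displayed equalities and (ii) form the main theorem of \cite{Cav21}, where (i) is obtained for packed CAT$(0)$ spaces. By (i), the volume entropy of \emph{every} Hadamard manifold equals the Lipschitz-topological entropy of its geodesic flow. Another consequence is that the volume entropy is a large-scale invariant.

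\begin{cor}\label{cor-qi}
Let $X,X'$ be proper, finite-dimensional \textup{GCB}-spaces, for instance Hadamard manifolds. If there is an $(L,C)$-quasi-isometric embedding of $X$ into $X'$, then $h_{\mu_X}(X)\le L\cdot h_{\mu_{X'}}(X')$.
\end{cor}

\noindent The classical invariance of volume growth under quasi-isometries \cite{Kan85} assumes a lower bound on the Ricci curvature.

\subsection{Uniform estimates}
In \cite{Cav21} one passes from a scale to a smaller one by covering each ball with a bounded number of smaller balls. This is impossible without the packing condition. We go the other way: we extend geodesics in order to move points apart. Let $\Pack(A,r)$ be the largest number of points of $A$ at mutual distance greater than $2r$, and let $\cB(A,D)$ be the closed $D$-neighbourhood of $A$.

\begin{theorem}\label{B}
Let $A$ be a bounded subset of a proper \textup{GCB}-space. For all $0<r\le R$ and every integer $K\ge2$,
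$$\Pack(A,r)^{1-\frac1K}\le\Pack(\cB(A,D),R),\qquad\text{where }D=\Big(\frac{2R}{r}\Big)^{K-1}R.$$
\end{theorem}

This is enough for all of Theorem \ref{A} except (i). To control the volume we must let $r\to0$ while keeping $D$ bounded, and we need the exact power of $r$. Most of the paper is devoted to this.

\begin{theorem}\label{C}
For every integer $n\ge1$ and every $\varepsilon>0$ there is $D=D(n,\varepsilon)$ with the following property. Let $X$ be a proper \textup{GCB}-space of Hausdorff dimension at most $n$. Then for every bounded $A\subseteq X$ and all $0<r\le R$,
\begin{equation}\label{eq-C}
\Pack(A,r)\le D\Big(\frac Rr\Big)^{n}\Pack(\cB(A,DR),R)^{1+\varepsilon}.
\end{equation}
Moreover, for all $x\in X$ and $T\ge1$,
\begin{equation}\label{eq-C-vol}
\frac1D\Pack(\cB(x,T-1),1)\le\mu_X(\cB(x,T))\le D\cdot\Pack(\cB(x,T+D),1)^{1+\varepsilon}.
\end{equation}
\end{theorem}

In CAT$(0)$ spaces the lower bound in \eqref{eq-C-vol} follows from the volume estimate of Cavallucci and Sambusetti \cite{CS22}. It is also known there that the volume of a ball is bounded by some function of the packing constant \cite{LN19,CS22}. What Theorem \ref{C} adds is that this function is almost linear. For Busemann spaces, Fujioka and Gu \cite{FG26} have recently proved rectifiability and described the tangent cones, leaving the quantitative theory of the measure for later work. Our proofs do not use these structure theories.

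Some tools have earlier origins. The clusters in Sections \ref{sec-covering} and \ref{sec-small} are selected by ball growing, a technique familiar from metric Ramsey theory \cite{BLMN05,MN07}. The frames of Section \ref{sec-small} play the role of the strainers of \cite{LN19}, and the coordinates in Lemma \ref{full-frame} are a variant of Kleiner's barycentric coordinates \cite{Kle99}. Once Theorem \ref{B} is available, the comparisons with the flow and with the boundary are those of \cite{Man79,Cav21}.

\subsection{Necessity of the assumptions}
Section \ref{sec-examples} shows that Theorem \ref{A} fails without properness or without geodesic completeness, and that (i) fails in infinite dimension. It also shows that the loss in the exponent of Theorem \ref{B} has the optimal order $1/\log D$ when $R>4r$, and that Theorem \ref{C} is false for $\varepsilon=0$. In packed spaces the functions defining the entropies can be compared at the same time $T$ \cite{Cav21}. In general they cannot, so a shift of $T$ as in \eqref{eq-C-vol} is unavoidable. We do not determine the best constant $D(n,\varepsilon)$, and we do not treat the entropies relative to subsets of the boundary studied in \cite{Cav21}.

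\section{GCB-spaces and their tangent cones}\label{sec-gcb}

We denote by $B(x,r)$, $\cB(x,r)$ and $S(x,r)$ the open ball, the closed ball and the sphere, and by $|S|$ the cardinality of a set $S$. A set is \emph{$r$-separated} if its distinct points are at distance greater than $r$. So $\Pack(A,r)$ is the largest cardinality of a $2r$-separated subset of $A$. The number $\Cov(A,r)$ is the least number of closed balls of radius $r$, centered in $A$, that cover $A$. We have
\begin{equation}\label{pack-cov}
\Pack(A,r)\le\Cov(A,r)\le\Pack(A,r/2).
\end{equation}
Note that $\gr F(T)$ does not change if $T$ is shifted by a constant or if $F$ is multiplied by a positive polynomial.

A \emph{geodesic bicombing} \cite{DL15} assigns to all $x,y\in X$ a constant speed minimizing geodesic $\sigma_{xy}\colon[0,1]\to X$ from $x$ to $y$. It is
\begin{itemize}
\item \emph{convex} if $t\mapsto d(\sigma_{xy}(t),\sigma_{x'y'}(t))$ is always convex;
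\item \emph{consistent} if each subarc of $\sigma_{xy}$ is, after linear reparametrization, the geodesic assigned to its endpoints;
\item \emph{reversible} if $\sigma_{yx}(t)=\sigma_{xy}(1-t)$;
\item \emph{geodesically complete} if each $\sigma_{xy}$ lies in a \emph{$\sigma$-geodesic line}, that is, a geodesic line all of whose subarcs are given by $\sigma$.
\end{itemize}
From now on, except in Example \ref{ex-hyp}, $(X,\sigma)$ is a proper GCB-space with more than one point. We will often use that for $p,q\in X$ and $h\in(0,1]$ there is $x\in X$ with $\sigma_{px}(h)=q$.

\vspace{2mm}
\noindent For $p\in X$ and $h\in(0,1]$ define the pseudometrics
$$d_p^h(x,y)=\frac1h\,d(\sigma_{px}(h),\sigma_{py}(h)),\qquad d_p(x,y)=\inf_h d_p^h(x,y).$$
By convexity $d_p^h$ is nondecreasing in $h$ and continuous in $p$. In particular $d_p\le d_p^h\le d$. The \emph{tangent cone} $T_pX$ is the metric quotient of $(X,d_p)$, and $\log_p\colon X\to T_pX$ is the quotient map. This map is surjective and $1$-Lipschitz, and it preserves the distance from $p$. Hence it maps each ball centered at $p$ onto the ball of the same radius centered at $\log_pp$, and $T_pX$ is proper.

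We call $p$ \emph{regular} if $q\mapsto d_q(x,y)$ is continuous at $p$ for all $x,y\in X$. The set of regular points is denoted by $\Reg$. The next proposition contains all the infinitesimal information we need.

\begin{prop}\label{regular}
The set $\Reg$ is dense in $X$. Each $T_pX$ with $p\in\Reg$ can be given the structure of a finite-dimensional normed space, with origin $\log_pp$ and with the given metric, so that the following holds. For all $p,q\in\Reg$, $z_1,\dots,z_m\in X$ and $\lambda_1,\dots,\lambda_m\ge0$,
\begin{equation}\label{barycenter}
\Big(\sum_l\lambda_l\Big)\,d(p,q)\le\Big\|\sum_l\lambda_l\log_pz_l\Big\|+\Big\|\sum_l\lambda_l\log_qz_l\Big\|.
\end{equation}
\end{prop}

The linear structure comes from a characterization of normed spaces in the spirit of \cite{AB64}. Its proof uses V\"ais\"al\"a's reflection argument for the Mazur--Ulam theorem \cite{Vai03}.

\begin{lemma}\label{normed}
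Let $V$ be a complete metric space and let $m\colon V\times V\to V$ be symmetric, with $m(a,a)=a$. Suppose that each map $m(a,\cdot)$ is surjective and multiplies all distances by $\frac12$. Then for every $o\in V$ there is a normed space structure on $V$, with origin $o$ and with the given metric, such that $m(a,b)=\frac{a+b}2$.
\end{lemma}
\begin{proof}
Let $I_b(a)$ be the unique point $c$ with $m(a,c)=b$. The map $I_b$ is an involution, and $d(I_ba,I_{b'}a)=2d(b,b')$. In particular $d(I_ba,a)=2d(a,b)$, so $b$ is the only fixed point of $I_b$. The map $I_b$ is an isometry, because
$$d(I_bx,I_by)=2d(b,m(x,I_by))=2d(m(y,I_by),m(x,I_by))=d(x,y).$$

We claim that every bijective isometry $g$ preserves $m$. Let $b=m(a,c)$. If $g$ fixes $a$ and $c$, then so does $g^*=I_bg^{-1}I_bg$, and $d(g^*b,b)=d(I_bgb,gb)=2d(gb,b)$. But no isometry fixing $a$ moves $b$ by more than $2d(a,b)$, so iteration forces $gb=b$. For general $g$ put $b'=m(ga,gc)$. The isometry $I_bg^{-1}I_{b'}g$ fixes $a$ and $c$, hence $b$. Thus $I_{b'}gb=gb$, that is $gb=b'$.

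Let $G$ be the group of bijective isometries $g$ with $\sup_xd(gx,x)<\infty$. If $g\in G$ fixes a point $a$, then it commutes with $m(a,\cdot)$. So this supremum equals half of itself and $g$ is the identity. Next, $I_bI_a$ belongs to $G$, since $d(I_bI_ax,x)=d(I_ax,I_bx)=2d(a,b)$. For $b=m(a,c)$ it sends $a$ to $c$. Therefore $G$ acts simply transitively and, for any given $a$, each $g\in G$ has the form $I_bI_a$. It follows that $I_agI_a=g^{-1}$. So inversion is an automorphism and $G$ is abelian.

Identify $V$ with $G$ by $g\mapsto go$ and write the group additively. The metric is invariant and $I_b(x)=2b-x$, so $m(a,c)$ is the unique $b$ with $2b=a+c$. Thus $V$ is a module over the dyadic rationals. The function $\|x\|=d(o,x)$ is even and subadditive, and $\|2x\|=2\|x\|$. These properties give $\|\lambda x\|=|\lambda|\,\|x\|$ for integer $\lambda$, and then for dyadic $\lambda$. By completeness the multiplication extends to real scalars.
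\end{proof}

\begin{proof}[Proof of Proposition \ref{regular}]
Each function $q\mapsto d_q(x,y)$ is upper semicontinuous, so its points of continuity form a residual set. Since $d_q(x,y)$ is $1$-Lipschitz in $x$ and in $y$, regularity can be tested on a countable dense set of pairs $(x,y)$. By Baire's theorem $\Reg$ is dense.

Fix $p\in\Reg$. We first show that
\begin{equation}\label{almost-isometry}
\sup\{d(b,c)-d_a(b,c):a,b,c\in\cB(p,s)\}=o(s)\qquad\text{as }s\to0.
\end{equation}
For fixed $x,y,h_0$ we have $\limsup_{(a,h)\to(p,0)}d_a^h(x,y)\le d_p^{h_0}(x,y)$. Letting $h_0\to0$ and using regularity, we get $d_a^h(x,y)-d_a(x,y)\to0$ as $(a,h)\to(p,0)$. By equicontinuity the convergence is uniform for $x,y\in\cB(p,2)$. Given $a,b,c\in\cB(p,s)$ with $h=2s\le1$, write $b=\sigma_{ax}(h)$ and $c=\sigma_{ay}(h)$. Then $x,y\in\cB(p,2)$, and by consistency $d(b,c)-d_a(b,c)=h\,(d_a^h(x,y)-d_a(x,y))$. This proves \eqref{almost-isometry}.

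Fix a non-principal ultrafilter $\omega$ on $\mathbb N$, the same for all points $p$. Let $(a_i)$ be a sequence with $i\,d(p,a_i)$ bounded. Write $a_i=\sigma_{px_i}(1/i)$ and let $x=\lim_\omega x_i$, which exists by properness. By convexity $\lim_\omega i\,d(a_i,\sigma_{px}(1/i))=0$, and this property determines the point $[a_i]:=\log_px$. Every point of $T_pX$ is obtained in this way, and
$$d([a_i],[b_i])=\lim\nolimits_\omega i\,d(a_i,b_i).$$
Put $m([a_i],[b_i])=[\sigma_{a_ib_i}(\frac12)]$. This is well defined by convexity and symmetric by reversibility. Each $m(a,\cdot)$ is surjective by geodesic completeness. It multiplies distances by $\frac12$ because of \eqref{almost-isometry} and the inequalities $d_{a_i}\le d_{a_i}^{1/2}\le d$. By Lemma \ref{normed}, $T_pX$ is a normed space with origin $\log_pp$. Being proper, it has finite dimension.

Finally let $p,q\in\Reg$. For $v=[a_i]\in T_pX$ and $w=[b_i]\in T_qX$ put
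$$\Delta(v,w)=\lim\nolimits_\omega i\,\big(d(a_i,b_i)-d(p,q)\big).$$
The function $\Delta$ is well defined, is $1$-Lipschitz in each variable, and vanishes at $(0,0)$. By convexity of $\sigma$ it is midpoint convex, hence convex. The value $\Delta(\log_px,\log_qy)$ is the right derivative at $0$ of the convex function $h\mapsto d(\sigma_{px}(h),\sigma_{qy}(h))$. This has two consequences. First, $\Delta(\log_pz,\log_qz)\le-d(p,q)$ for every $z\in X$. Second, since $\frac12\log_px=[\sigma_{px}(\frac1{2i})]$, we have $\Delta(\frac v2,\frac w2)=\frac12\Delta(v,w)$. So the monotone function $\lambda\mapsto\Delta(\lambda v,\lambda w)/\lambda$ is constant on $(0,\infty)$, and $\Delta$ is sublinear. For $v=\sum\lambda_l\log_pz_l$ and $w=\sum\lambda_l\log_qz_l$ we conclude that
$$-\|v\|-\|w\|\le\Delta(v,w)\le-\Big(\sum_l\lambda_l\Big)d(p,q),$$
which is \eqref{barycenter}.
\end{proof}

We write $\Reg_{\le n}$ for the set of $p\in\Reg$ with $\dim T_pX\le n$. Let $p\in\Reg$ and $k=\dim T_pX$; note that $k\ge1$. The $1$-Lipschitz map $\log_p$ sends $B(p,\rho)$ onto a ball of radius $\rho$ in $T_pX$. By John's ellipsoid theorem there is $v_k>0$, depending only on $k$, such that
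\begin{equation}\label{lower-density}
\Haus^k(B(p,\rho))\ge v_k\,\rho^k\qquad\text{for all }\rho>0.
\end{equation}

\section{Covering entropy}\label{sec-covering}

In this section we prove Theorem \ref{B} and deduce that the covering entropy does not depend on the scale. We select clusters which are far apart compared with their size, and we dilate each of them from its own center.

\begin{proof}[Proof of Theorem \ref{B}]
Put $\lambda=R/r$, $\rho_0=0$ and $\rho_{i+1}=(2\lambda-1)\rho_i+2R$. Then $\rho_1=2R$ and $\rho_{i+1}\le2\lambda\rho_i$ for $i\ge1$, so $\lambda\rho_{K-1}\le D$.

Let $S_1\subseteq A$ be a $2r$-separated set with $N=\Pack(A,r)$ points. Suppose that $S_\alpha$ is defined and nonempty. Let $i_\alpha$ be the largest $i\in\{0,\dots,K-1\}$ for which some $z\in S_\alpha$ satisfies $|S_\alpha\cap\cB(z,\rho_i)|\ge N^{i/K}$; the value $i=0$ always qualifies. Let $z_\alpha$ be such a point and put
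$$C_\alpha=S_\alpha\cap\cB(z_\alpha,\rho_{i_\alpha}),\qquad S_{\alpha+1}=S_\alpha\setminus\cB(z_\alpha,\rho_{i_\alpha+1}).$$
This step removes at most $N^{(i_\alpha+1)/K}\le N^{1/K}|C_\alpha|$ points, by maximality if $i_\alpha<K-1$ and trivially otherwise. When no point is left we have $\sum_\alpha|C_\alpha|\ge N^{1-1/K}$. The sequence $i_\alpha$ is nonincreasing, because the sets $S_\alpha$ decrease.

For $p\in C_\alpha$ choose $p'$ with $\sigma_{z_\alpha p'}(1/\lambda)=p$. Then $d(p,p')\le(\lambda-1)\rho_{i_\alpha}\le D$. If $p\ne q$ lie in the same cluster, then $d(p',q')\ge\lambda d(p,q)>2R$ by convexity. If $p\in C_\alpha$ and $q$ lies in a later cluster, then
$$d(p',q')>\rho_{i_\alpha+1}-\rho_{i_\alpha}-2(\lambda-1)\rho_{i_\alpha}=2R.$$
So the points $p'$ form a $2R$-separated subset of $\cB(A,D)$.
\end{proof}

\begin{prop}\label{scale}
The number $\hcov(X)=\hcov(X,r)$ does not depend on $r$. For all $x\in X$, all $r>0$ and every homogeneous measure $\mu$,
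$$\hcov(X)=\gr\Pack(\cB(x,T),r)=\gr\Pack(S(x,T),r)=h_\mu(X).$$
\end{prop}
\begin{proof}
The function $g(r)=\gr\Pack(\cB(x,T),r)$ is nonincreasing. Theorem \ref{B} gives $(1-\frac1K)g(r)\le g(R)$ for all $r\le R$ and all $K$. So $g$ is constant, and by \eqref{pack-cov} it equals $\hcov(X,r)$ for every $r$.

Take a $2r$-separated subset of $\cB(x,T)$ and divide it according to the integer part of $d(x,\cdot)/r$. For each of its points $y$ choose a $\sigma$-geodesic ray $\xi_y$ from $x$ through $y$. Let $y\ne y'$ be in the same class and $t=d(x,y)$. Then $d(\xi_y(t),\xi_{y'}(t))>r$, so $d(\xi_y(T),\xi_{y'}(T))>r$ by convexity. Hence
$$\Pack(S(x,T),r)\le\Pack(\cB(x,T),r)\le\Big(\frac Tr+1\Big)\Pack\Big(S(x,T),\frac r2\Big),$$
which proves the statement on spheres. Finally, if $\mu$ is homogeneous with constants $H$ and $r$, then
$$H^{-1}\Pack(\cB(x,T-r),r)\le\mu(\cB(x,T))\le H\Cov(\cB(x,T),r),$$
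and so $h_\mu(X)=\hcov(X)$.
\end{proof}

\section{Packing at arbitrarily small scales}\label{sec-small}

The aim of this section is the following form of \eqref{eq-C}. It makes no assumption on the dimension of $X$ away from $A$.

\begin{theo}\label{small-scales}
For all $n\ge1$ and $\varepsilon>0$ there is $D=D(n,\varepsilon)$ such that \eqref{eq-C} holds for all $0<r\le R$ and every bounded set $A$ contained in the closure of $\Reg_{\le n}$.
\end{theo}

We will move all points of a finite set at once along geodesics. If many of them arrive close to one point $x$, their initial velocities are close to the field $p\mapsto\log_px$. Inequality \eqref{barycenter} will allow us to choose the velocities so that this happens only on small subsets.

\subsection{Balanced fields}
In this section $S$ is a finite nonempty subset of $\Reg$. A \emph{field} $Y$ on $S$ assigns a vector $Y(p)\in T_pX$ to each $p\in S$. Its norm is $\|Y\|=\max_p\|Y(p)\|$. For $z\in X$ let $L_z$ be the field $L_z(p)=\log_pz$.

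A field is \emph{attracting, of weight $w$}, if it can be written as a finite sum $\sum\lambda_lL_{z_l}$ with constants $\lambda_l\ge0$ and $\sum\lambda_l=w$. By \eqref{barycenter}, such a field $Z$ satisfies
\begin{equation}\label{weight}
w\cdot d(p,q)\le\|Z(p)\|+\|Z(q)\|.
\end{equation}

\begin{defin}
Let $\eta>0$. A field $Y$ is \emph{$\eta$-balanced} on a subset $Q\subseteq S$ if there is an attracting field $Z$ with $\|Y(p)+Z(p)\|\le\eta$ for all $p\in Q$. We denote by $b_\eta(S)$ the least integer $b$ such that, for every field $Y$ on $S$ with $\|Y\|\le1$, the set $S$ is a union of at most $b$ subsets on each of which $Y$ is $\eta$-balanced.
\end{defin}

Every field is balanced on singletons, since $\log_p$ is surjective. So $1\le b_\eta(S)\le|S|$. The number $b_\eta(S)$ does not decrease when $S$ is enlarged or when $\eta$ is decreased. It is a lower bound for a covering number:

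\begin{lemma}\label{b-cov}
We have $b_\eta(S)\le\Cov(\cB(S,1/\eta),1)$.
\end{lemma}
\begin{proof}
Let $\|Y\|\le1$. For $p\in S$ choose $x_p$ with $\log_px_p=-Y(p)/\eta$, so that $d(p,x_p)\le1/\eta$. For any $x\in X$ we have $\|Y(p)+\eta L_x(p)\|\le\eta\,d(x,x_p)$. Hence $Y$ is $\eta$-balanced on $\{p:x_p\in\cB(x,1)\}$.
\end{proof}

Theorem \ref{small-scales} will follow from an estimate in the opposite direction.

\begin{lemma}[Key Lemma]\label{key}
For all $n\ge1$ and $\beta\in(0,1)$ there are $\eta,c>0$, depending only on $n$ and $\beta$, with the following property. If $0<r\le t$ and $S\subseteq\Reg_{\le n}$ is $r$-separated with $\diam S\le t$, then
$$b_\eta(S)\ge c\,\big(|S|\,(r/t)^n\big)^\beta.$$
\end{lemma}

We start with three tools. The first one follows at once from \eqref{weight}. If $z\in S$ and $\diam S\le s$, then $L_z/s$ is an attracting field of norm at most $1$, and
\begin{equation}\label{radial}
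L_z/s\text{ is $\eta$-balanced on }Q\quad\Longrightarrow\quad\diam Q\le2\eta s.
\end{equation}
The second one combines fields chosen independently on different subsets.

\begin{lemma}\label{gluing}
Let $Y_1,\dots,Y_j$, with $j\ge0$, be attracting fields on $S$ of norm at most $1$. Let $C_\alpha$ be disjoint nonempty subsets of $S$, and let $\delta,\eta'\in(0,1]$. Suppose that every subset of $\bigcup C_\alpha$ on which all the $Y_l$ are $\delta$-balanced meets at most $M$ of the $C_\alpha$. Then
$$b_\eta(S)\ge\frac1M\sum_\alpha b_{\eta'}(C_\alpha),\qquad\text{where }\eta=\frac{\delta\eta'}{2(j+1)}.$$
\end{lemma}
\begin{proof}
On each $C_\alpha$ choose a field of norm at most $1$ that requires $b_{\eta'}(C_\alpha)$ subsets. Let $Y'$ be the union of these fields, extended by zero, and put
$$Y=\frac1{j+1}\Big(Y_1+\dots+Y_j+\frac\delta2Y'\Big).$$
Then $\|Y\|\le1$. If $Y$ is $\eta$-balanced on $Q$, there is an attracting field $Z$ with
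$$\Big\|Y_1+\dots+Y_j+\frac\delta2Y'+Z\Big\|\le\frac{\delta\eta'}2\qquad\text{on }Q.$$
Sums and positive multiples of attracting fields are attracting. So $Y'$ is $\eta'$-balanced on $Q$, and each $Y_l$ is $\delta$-balanced on $Q$. Cover $S$ by $b_\eta(S)$ such sets $Q$. Each $C_\alpha$ meets at least $b_{\eta'}(C_\alpha)$ of them, while each of them meets at most $M$ of the $C_\alpha$.
\end{proof}

The third tool selects clusters.

\begin{lemma}\label{clusters}
Let $F$ be a finite metric space, $s>0$, and $K\ge1$ an integer. Suppose that every subset of $F$ of diameter at most $2(K+1)s$ is a union of at most $M$ sets of diameter at most $s$. Then there are nonempty subsets $C_\alpha\subseteq F$ of diameter at most $2Ks$, at mutual distance greater than $s$, with $\sum|C_\alpha|\ge M^{-1/K}|F|$.
\end{lemma}
\begin{proof}
Choose $z\in F$ maximizing $|\cB(z,s)|$, the balls being taken in $F$. Then $|\cB(z,(K+1)s)|\le M|\cB(z,s)|$. So for some $1\le i\le K$ we have $|\cB(z,(i+1)s)|\le M^{1/K}|\cB(z,is)|$. Take $\cB(z,is)$ as a cluster, remove $\cB(z,(i+1)s)$, and repeat with the remaining set, which satisfies the same assumption.
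\end{proof}

\subsection{Frames}
Let $\theta\in(0,1]$. A \emph{$(j,\theta)$-frame} on $S$ consists of attracting fields $Y_1,\dots,Y_j$ of norm at most $1$ such that
$$\Big\|\sum_la_lY_l(p)\Big\|\ge\theta\max_l|a_l|\qquad\text{for all }p\in S,\ a\in\mathbb R^j.$$
We denote by $W_p\subseteq T_pX$ the span of the vectors $Y_l(p)$. Every set has the empty frame, for which $j=0$ and $W_p=\{0\}$. When the frame has maximal length, the Key Lemma holds with exponent $1$.

\begin{lemma}\label{full-frame}
Let $0<r\le t$ and let $S\subseteq\Reg_{\le n}$ be $r$-separated with $\diam S\le t$. If $S$ has an $(n,\theta)$-frame, then $b_\eta(S)\ge(3n)^{-n}|S|(r/t)^n$ for $\eta=\frac\theta{n+1}$.
\end{lemma}
\begin{proof}
Fix $z\in S$ and put $Y=\frac1{n+1}(Y_1+\dots+Y_n+L_z/t)$, so that $\|Y\|\le1$. Suppose that $Y$ is $\eta$-balanced on $Q$. Then for some attracting field $Z$, the field $U=\sum Y_l+L_z/t+Z$ has norm at most $\theta$ on $Q$. Since $\dim T_pX\le n$, the vectors $Y_l(p)$ form a basis. So for $p\in Q$ we can write $U(p)=\sum a_l(p)Y_l(p)$ with $|a_l(p)|\le1$.

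Fix $p,q\in Q$. The field
$$U-\sum_la_l(p)Y_l=\sum_l(1-a_l(p))Y_l+L_z/t+Z$$
is attracting, of weight at least $1/t$. It vanishes at $p$, and its norm at $q$ is at most $n\max_l|a_l(p)-a_l(q)|$. By \eqref{weight},
$$d(p,q)\le nt\max_l|a_l(p)-a_l(q)|.$$
So the points $a(p)\in[-1,1]^n$ are $\frac r{nt}$-separated in the sup norm. Therefore $|Q|\le(3nt/r)^n$, and the lemma follows.
\end{proof}

For a shorter frame there is an alternative. Either we see a direction transverse to the frame, or the balanced sets behave like sets of dimension less than $n$.

\begin{lemma}\label{short-frame}
Let $0\le j<n$ and $\theta\in(0,1]$, and put
$$\tau=\frac12\Big(\frac\theta{17n}\Big)^{n-1},\qquad\delta=\frac{\tau\theta}{8n}.$$
Let $Q\subseteq\Reg$ be a finite set of diameter at most $s$, with a $(j,\theta)$-frame whose fields are all $\delta$-balanced on $Q$. Suppose that some $q\in Q$ satisfies $\dist(\log_pq,W_p)\le\delta s$ for all $p\in Q$. Then $Q$ is a union of at most $\frac12\tau^{-n}$ sets of diameter at most $\tau s$.
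\end{lemma}
\begin{proof}
For $p\in Q$ choose $a(p)\in\mathbb R^j$ with $\|L_q(p)/s-\sum a_l(p)Y_l(p)\|\le\delta$. Then $|a_l(p)|\le2/\theta$. Divide $[-2/\theta,2/\theta]^j$ into at most $(\frac{17n}{\theta\tau})^{n-1}=\frac12\tau^{-n}$ cubes of side at most $\frac\tau{4n}$. It suffices to show that $d(p,p')\le\tau s$ when $a=a(p)$ and $a(p')$ lie in the same cube.

Choose attracting fields $Z_l$ with $\|Y_l+Z_l\|\le\delta$ on $Q$. The field
$$U=L_q/s+\sum_{a_l\le0}|a_l|Y_l+\sum_{a_l>0}a_lZ_l$$
is attracting, of weight at least $1/s$. On $Q$ it differs from $L_q/s-\sum a_lY_l$ by at most $2n\delta/\theta=\tau/4$. Hence $\|U(p)\|\le\delta+\tau/4$ and $\|U(p')\|\le\delta+\tau/2$. Since $2\delta\le\tau/4$, inequality \eqref{weight} gives $d(p,p')\le\tau s$.
\end{proof}

\subsection{Proof of the Key Lemma}
Fix $n$. For $0\le j\le n$ and $\beta\in[0,1]$ consider the following statement.

\begin{quote}
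$P(j,\beta)$: for every $\theta\in(0,1]$ there are $\eta,c\in(0,1]$, independent of $X$, such that $b_\eta(S)\ge c\,(|S|(r/t)^n)^\beta$ whenever $0<r\le t$ and $S\subseteq\Reg_{\le n}$ is an $r$-separated set of diameter at most $t$ with a $(j,\theta)$-frame.
\end{quote}

Since $b_\eta\ge1$, the statement $P(j,0)$ is true, and $P(j,\beta)$ implies the same statement for all smaller exponents. Lemma \ref{full-frame} proves $P(n,1)$. The Key Lemma asserts $P(0,\beta)$ for all $\beta<1$. We obtain it by improving the exponent repeatedly.

\begin{lemma}\label{improvement}
Let $0\le j<n$, $\kappa\in(0,1)$, $\beta\in[0,1)$, and let $K\ge1$ be an integer. Put
$$\gamma=\max\Big\{2\kappa,\ (1-\kappa)(1-\beta)+\frac1K\Big\},\qquad\beta'=1-\gamma-\frac1K,$$
and suppose $\beta'\ge0$. If $P(j+1,1-\kappa)$ and $P(j,\beta)$ hold, then $P(j,\beta')$ holds.
\end{lemma}

\begin{proof}
Let $S,r,t$ and the $(j,\theta)$-frame $Y_1,\dots,Y_j$ be as in $P(j,\beta')$, and put $\Theta=|S|(r/t)^n$. Let $\tau,\delta$ be the constants of Lemma \ref{short-frame}. All the constants $c_i,\eta_i\in(0,1]$ below depend only on $n,j,\theta,\kappa,\beta,K$.

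\vspace{2mm}
\noindent\emph{Step 1: reductions.} Among the nonempty subsets $S'\subseteq S$ choose one that maximizes $|S'|(r/t')^n$, where $t'=\max\{r,\diam S'\}$. Replacing $(S,t)$ by $(S',t')$ does not decrease $\Theta$ and does not increase $b_\eta$. So we may assume that
\begin{equation}\label{density}
|S'|\le\Theta\,(s/r)^n\qquad\text{whenever }S'\subseteq S\text{ and }s\ge\max\{r,\diam S'\}.
\end{equation}
Put $\eta_0=\frac1{4(K+1)}$. We may also assume $\Theta>1$ and $b_{\eta_0}(S)\le\Theta$, since otherwise $b_{\eta_0}(S)\ge\Theta^{\beta'}$. Then by \eqref{radial}, for every $s>0$, each subset of $S$ of diameter at most $2(K+1)s$ is a union of at most $\Theta$ sets of diameter at most $s$. Thus Lemma \ref{clusters} applies with $M=\Theta$ to every subset of $S$ and at every scale.

\vspace{2mm}
\noindent\emph{Step 2: choice of a scale.} For $i\ge0$ put $s_i=\tau^it$. Call a point $p\in S$ \emph{$i$-heavy} if
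$$|S\cap\cB(p,\delta s_i/4)|\ge\Theta^{1-\kappa}(s_i/r)^n,$$
and \emph{$i$-light} otherwise. Call $p$ \emph{$i$-transverse} if there is an $i$-heavy point $q\in S$ with
$$d(p,q)\le s_i\qquad\text{and}\qquad\dist(\log_pq,W_p)>\delta s_i.$$
Let $i(p)$ be the least $i$ for which $p$ is $i$-light or $i$-transverse. This index exists and $s_{i(p)}\ge r$. Indeed, for the largest $i$ with $s_i\ge r$ we have $\delta s_i/4<r$, so the ball above contains only $p$, and $p$ is $i$-light.

Since $\sum_{i\ge0}2^{-i-1}=1$, some value $i$ is taken by $i(p)$ on at least $2^{-i-1}|S|$ points. Fix it and put $s=s_i\ge r$. There is a set $S^*\subseteq\{p:i(p)=i\}$ with $|S^*|\ge2^{-i-2}|S|$ whose points are either all $i$-transverse or all $i$-light. By Lemma \ref{clusters} there are clusters $C_\alpha\subseteq S^*$ of diameter at most $2Ks$, at mutual distance greater than $s$, with
\begin{equation}\label{mass}
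\sum_\alpha|C_\alpha|\ge\Theta^{-1/K}\,2^{-i-2}\,|S|.
\end{equation}

\vspace{2mm}
\noindent\emph{Step 3: a balanced set meets few clusters.} Let $Q\subseteq S^*$ be a set on which all the $Y_l$ are $\delta$-balanced. Let $0\le h<i$ and let $Q'\subseteq Q$ be nonempty, of diameter at most $s_h$. Every point of $Q'$ is $h$-heavy and is not $h$-transverse. Hence $\dist(\log_pq,W_p)\le\delta s_h$ for all $p,q\in Q'$. By Lemma \ref{short-frame}, $Q'$ is a union of at most $\frac12\tau^{-n}$ sets of diameter at most $s_{h+1}$.

Apply this for $h=0,\dots,i-1$. We find that $Q$ is a union of at most $2^{-i}(t/s)^n$ sets of diameter at most $s$. So $Q$ meets at most $2^{-i}(t/s)^n$ clusters.

\vspace{2mm}
\noindent\emph{Step 4: estimate in one cluster.} We claim that each cluster $C=C_\alpha$ satisfies
\begin{equation}\label{one-cluster}
b_{\eta_1}(C)\ge c_1\,\Theta^{-\gamma}\,|C|\,(r/s)^n.
\end{equation}

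Suppose first that the points of $S^*$ are $i$-transverse. Let $E$ be a maximal $\frac{\delta s}2$-separated subset of the set of $i$-heavy points in $\cB(C,s)$. The sets $S\cap\cB(z,\delta s/4)$, $z\in E$, are disjoint, and their union has diameter at most $(2K+3)s$. By heaviness and \eqref{density},
$$|E|\le(2K+3)^n\,\Theta^\kappa.$$
Given $p\in C$, take a point $q$ as in the definition of transversality, and then $z\in E$ with $d(q,z)\le\delta s/2$. Since $\log_p$ is $1$-Lipschitz,
$$d(p,z)\le2s\qquad\text{and}\qquad\dist(\log_pz,W_p)>\delta s/2.$$
The same $z$ works for all points of a subset $C'\subseteq C$ with $|C'|\ge|C|/|E|$. On $C'$ the attracting field $Y_{j+1}=L_z/(2s)$ has norm at most $1$ and stays at distance at least $\delta/4$ from $W_p$. If $\|\sum_{l\le j+1}a_lY_l(p)\|\le1$ at some $p\in C'$, then $|a_{j+1}|\le4/\delta$, and $\theta|a_l|\le1+4/\delta$ for $l\le j$. So we have a $(j+1,\delta\theta/5)$-frame on $C'$.

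Put $u=|C'|(\frac r{2Ks})^n$. By \eqref{density} we have $u\le\Theta$, and $P(j+1,1-\kappa)$ gives
$$b_{\eta_2}(C)\ge b_{\eta_2}(C')\ge c_2u^{1-\kappa}\ge c_2\Theta^{-\kappa}u\ge c_3\,\Theta^{-2\kappa}|C|(r/s)^n.$$

Suppose now that the points of $S^*$ are $i$-light. Apply Lemma \ref{clusters} to $C$ at scale $\frac{\delta s}{8K}$. We get subsets $F_m\subseteq C$ of diameter at most $\delta s/4$, at mutual distance greater than $\frac{\delta s}{8K}$, with $\sum|F_m|\ge\Theta^{-1/K}|C|$. By lightness, $u_m=|F_m|(r/s)^n$ is less than $\Theta^{1-\kappa}$. We apply $P(j,\beta)$ to $F_m$, using $s$ as the bound on the diameter:
$$b_{\eta_3}(F_m)\ge c_4u_m^\beta\ge c_4\,\Theta^{-(1-\kappa)(1-\beta)}u_m.$$
Fix $z\in C$. By \eqref{radial}, a subset of $C$ on which $L_z/(2Ks)$ is $\frac\delta{32K^2}$-balanced has diameter at most $\frac{\delta s}{8K}$, so it meets at most one $F_m$. Lemma \ref{gluing}, applied on $C$ with this single field, gives
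$$b_{\eta_4}(C)\ge\sum_mb_{\eta_3}(F_m)\ge c_4\,\Theta^{-(1-\kappa)(1-\beta)-1/K}|C|(r/s)^n.$$
This proves \eqref{one-cluster} in both cases, with $\eta_1=\min\{\eta_2,\eta_4\}$ and $c_1=\min\{c_3,c_4\}$.

\vspace{2mm}
\noindent\emph{Step 5: conclusion.} By Step 3 we can apply Lemma \ref{gluing} to the frame and the clusters $C_\alpha$, with $M=2^{-i}(t/s)^n$. Using \eqref{one-cluster} and \eqref{mass} we obtain
$$b_{\eta_5}(S)\ge2^i\Big(\frac st\Big)^n\cdot c_1\Theta^{-\gamma}\Big(\frac rs\Big)^n\cdot\Theta^{-1/K}2^{-i-2}|S|=\frac{c_1}4\,\Theta^{\beta'}.$$
The index $i$ has cancelled. So $P(j,\beta')$ holds with $\eta=\min\{\eta_0,\eta_5\}$ and $c=c_1/4$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
We prove by descending induction on $j$ that $P(j,\beta)$ holds for all $\beta<1$. The case $j=n$ follows from Lemma \ref{full-frame}. Let $j<n$ and let $\beta^*$ be the supremum of the exponents $\beta$ for which $P(j,\beta)$ holds. Suppose that $\beta^*<1$ and put $\kappa=(1-\beta^*)/3$. By induction $P(j+1,1-\kappa)$ holds. Let $\beta$ tend to $\beta^*$ through exponents for which $P(j,\beta)$ holds, and let $K\to\infty$. The exponent $\beta'$ of Lemma \ref{improvement} tends to
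$$\min\{1-2\kappa,\ \beta^*+\kappa(1-\beta^*)\}>\beta^*,$$
which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{small-scales}}
\begin{proof}
Rescaling the metric, we may assume $R=\frac12$. Choose $\beta\in(0,1)$ and $K$ with $\frac1\beta+\frac1K\le1+\varepsilon$, and let $\eta,c$ be given by the Key Lemma. Put
$$N=\Pack\big(\cB(A,1+1/\eta),\tfrac12\big),\qquad s=2+2/\eta.$$
Take a $2r$-separated subset of $A$ of maximal cardinality. Being separated is an open condition. So after a small perturbation we get a $2r$-separated set $S\subseteq\Reg_{\le n}\cap\cB(A,1)$ with $|S|=\Pack(A,r)$.

By \eqref{pack-cov}, $S$ is a union of at most $N$ sets of diameter at most $2\le s$. Lemma \ref{clusters} gives clusters $C_\alpha\subseteq S$ of diameter at most $2Ks$, at mutual distance greater than $s$, with $\sum|C_\alpha|\ge N^{-1/K}|S|$. The sets $\cB(C_\alpha,1/\eta)$ lie in $\cB(A,1+1/\eta)$ and are at mutual distance greater than $1$. Using \eqref{pack-cov}, Lemma \ref{b-cov}, the Key Lemma and the subadditivity of $u\mapsto u^\beta$, we get
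\begin{align*}
N&\ge\sum_\alpha\Pack\big(\cB(C_\alpha,1/\eta),\tfrac12\big)\ge\sum_\alpha b_\eta(C_\alpha)\\
&\ge c\sum_\alpha\Big(|C_\alpha|\Big(\frac r{Ks}\Big)^n\Big)^\beta\ge c\,\Big(N^{-1/K}|S|\Big(\frac r{Ks}\Big)^n\Big)^\beta.
\end{align*}
Therefore $|S|\le c^{-1/\beta}(Ks)^n\,r^{-n}N^{1+\varepsilon}$. All the constants depend only on $n$ and $\varepsilon$.
\end{proof}

\section{Volume entropy of the natural measure}\label{sec-volume}

Recall that $X^k$ is the set of points $p$ with $\lim_{\rho\to0}\dim_HB(p,\rho)=k$, where $\dim_H$ is the Hausdorff dimension. Let $\omega_k$ be the volume of the unit ball of $\mathbb R^k$. A bounded set $A$ is covered by $\Pack(A,r)$ balls of radius $2r$, so
$$\Haus^k(A)\le\liminf_{r\to0}\omega_k(2r)^k\Pack(A,r).$$
If $A$ lies in the closure of $\Reg_{\le k}$, then Theorem \ref{small-scales} gives, with $D=D(k,\varepsilon)$,
\begin{equation}\label{upper-measure}
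\Haus^k(A)\le2^k\omega_kD\cdot\Pack(\cB(A,D),1)^{1+\varepsilon}.
\end{equation}
We first use this to describe the sets $X^k$. In the CAT$(0)$ case the next proposition is contained in \cite{LN19,CS22}.

\begin{prop}\label{strata}
Let $(X,\sigma)$ be a proper \textup{GCB}-space.
\begin{itemize}
\item[(i)] Every nonempty bounded open set $U$ satisfies $\dim_HU=\max_{p\in U\cap\Reg}\dim T_pX$.
\item[(ii)] The sets $X^k$, $k\ge1$, form a Borel partition of $X$. Each $X^k$ lies in the closure of $\Reg_{\le k}$, and $\mu_X$ is finite on bounded sets.
\item[(iii)] If $\dim_HX\le n$, then $\mu_X(B(y,1))\ge c(n)>0$ for all $y\in X$.
\end{itemize}
\end{prop}
\begin{proof}
(i) Let $p\in U\cap\Reg$. At least $2^{\dim T_pX}$ balls of radius $\frac12$ are needed to cover the unit ball of $T_pX$. Using $\log_p$ we get $2^{\dim T_pX}\le\Pack(\cB(U,1),\frac14)$. So the maximum in (i) is a finite number $k$. Now $\dim_HU\ge k$ by \eqref{lower-density}. Since $\Reg$ is dense, \eqref{upper-measure} applies to $U$ and gives $\dim_HU\le k$.

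(ii) By (i) the local dimension is a positive integer. It is upper semicontinuous, so the sets $X^k$ are Borel. Each point of $X^k$ has a neighbourhood of dimension $k$, in which all regular points belong to $\Reg_{\le k}$. By (i) a bounded set meets only finitely many $X^k$, so its measure is finite by \eqref{upper-measure}.

(iii) Consider the balls $U_i=B(y,\frac i{n+1})$ for $1\le i\le n+1$. Their dimensions form a nondecreasing sequence in $\{1,\dots,n\}$. So two consecutive balls $U_i,U_{i+1}$ have the same dimension $k$. By (i) there is $p\in U_i\cap\Reg$ with $\dim T_pX=k$. The ball $B=B(p,\frac1{n+1})$ lies in $U_{i+1}$, hence in $X^1\cup\dots\cup X^k$. The set $B\setminus X^k$ is covered by countably many balls of dimension at most $k-1$, so it is $\Haus^k$-null. By \eqref{lower-density},
$$\mu_X(B(y,1))\ge\Haus^k(B)\ge v_k\,(n+1)^{-k}.$$
It remains to take the minimum over $1\le k\le n$.
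\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
If $\dim_HX\le n$, then $\Reg=\Reg_{\le n}$ by \eqref{lower-density}. This set is dense, so \eqref{eq-C} follows from Theorem \ref{small-scales}. For the upper bound in \eqref{eq-C-vol}, apply \eqref{upper-measure} to $A=X^k\cap\cB(x,T)$ and sum over $k\le n$. For the lower bound, take a $2$-separated subset of $\cB(x,T-1)$. The unit balls centered at its points are disjoint and lie in $\cB(x,T)$, and each has measure at least $c(n)$ by Proposition \ref{strata}.(iii). We conclude by enlarging $D$.
\end{proof}

\section{Lipschitz-topological entropy and Minkowski dimension}\label{sec-flow}

\subsection{Entropy of the geodesic flow}
For $A\subseteq X$ let $\Geod_\sigma(A)$ be the set of $\sigma$-geodesic lines with $\gamma(0)\in A$. By the Arzel\`a--Ascoli theorem the sets $\Geod_\sigma(\cB(x,R))$ are compact, and every compact set of lines lies in one of them. Let $f\colon\mathbb R\to(0,\infty)$ be continuous and even, with $\int f=1$ and $\int|s|f(s)\,ds<\infty$. Then
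$$\mathsf d_f(\gamma,\gamma')=\int_{\mathbb R}d(\gamma(s),\gamma'(s))f(s)\,ds$$
is a geometric metric on $\Geod_\sigma(X)$, for every proper GCB-space \cite[Lemma 2.2]{Cav21}. As in the packed case, one such metric, one base point and one scale are enough to compute the entropy.

\begin{theo}\label{flow}
Let $(X,\sigma)$ be a proper \textup{GCB}-space. For every $f$ as above, every $x\in X$, $R\ge0$ and $r>0$,
$$\hlip(\Geod_\sigma(X))=\gr\Cov_{\mathsf d_f^T}\big(\Geod_\sigma(\cB(x,R)),r\big)=\hcov(X).$$
\end{theo}
\begin{proof}
By \eqref{pack-cov} we can work with packing numbers. Let $\mathsf d$ be any geometric metric and let $M$ be a Lipschitz constant of $\gamma\mapsto\gamma(0)$. Every point of $S(x,T)$ equals $\gamma(T)$ for some $\sigma$-geodesic line with $\gamma(0)=x$, and $d(\gamma(T),\gamma'(T))\le M\,\mathsf d^T(\gamma,\gamma')$. Hence
$$\Pack_{\mathsf d^T}\big(\Geod_\sigma(\cB(x,R)),r\big)\ge\Pack(S(x,T),Mr).$$

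For the opposite estimate choose $P>0$ with $\int_{|s|\ge P}2|s|f(s)\,ds\le r$. Suppose that $d(\gamma(u),\gamma'(u))\le r$ for $u=-P$ and for $u=T+P$. By convexity the same holds on $[-P,T+P]$. So for $t\in[0,T]$, the distance $d(\gamma(t+s),\gamma'(t+s))$ is at most $r$ when $|s|\le P$, and at most $r+2|s|$ for all $s$. This gives $\mathsf d_f^T(\gamma,\gamma')\le2r$. Therefore
$$\Pack_{\mathsf d_f^T}\big(\Geod_\sigma(\cB(x,R)),r\big)\le\Cov\big(\cB(x,R+P),\tfrac r2\big)\cdot\Cov\big(\cB(x,T+R+P),\tfrac r2\big).$$
By Proposition \ref{scale}, the right-hand sides of both estimates have growth rate $\hcov(X)$. The first estimate holds for every geometric metric and the second for $\mathsf d_f$, so both equalities follow.
\end{proof}

\subsection{Minkowski dimension}
Let $X$ be $\delta$-hyperbolic in the sense of the four-point condition, with $\delta>0$. Every point of $\partial X$ is the endpoint of a geodesic ray from $x$. We use two standard facts, see \cite[Section 5]{Cav21}. If $\xi,\xi'$ are geodesic rays from $x$ with endpoints $z,z'$, then
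\begin{equation}\label{products}
(z,z')_x\ge T-\tfrac12d(\xi(T),\xi'(T)),\qquad(z,z')_x>T\ \Longrightarrow\ d(\xi(T),\xi'(T))\le6\delta.
\end{equation}

\begin{prop}\label{minkowski}
Every proper, Gromov-hyperbolic \textup{GCB}-space satisfies $\MD(\partial X)=\hcov(X)$.
\end{prop}
\begin{proof}
By Proposition \ref{scale} it is enough to show that
$$\Pack(S(x,T),6\delta)\le\Cov(\partial X,e^{-T})\le\Pack(S(x,T+1),\tfrac12).$$
Take rays from $x$ through the points of a $12\delta$-separated subset of $S(x,T)$. By the second fact in \eqref{products}, no set $\{z':(z,z')_x>T\}$ contains the endpoints of two of them. This gives the first inequality. Now take rays from $x$ through the points of a maximal $1$-separated subset of $S(x,T+1)$. By the first fact in \eqref{products}, every point of $\partial X$ has Gromov product at least $T+\frac12$ with one of their endpoints. This gives the second inequality.
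\end{proof}

\subsection{Proof of Theorem \ref{A}}
\begin{proof}[Proof of Theorem \ref{A}]
The independence of the scale and the displayed equalities are Proposition \ref{scale} and Theorem \ref{flow}. Statement (ii) is Proposition \ref{minkowski}. If $X$ has finite dimension, then \eqref{eq-C-vol} and Proposition \ref{scale} give
$$\hcov(X)\le h_{\mu_X}(X)\le(1+\varepsilon)\hcov(X)$$
for every $\varepsilon>0$. This proves (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-qi}]
Let $\varphi\colon X\to X'$ satisfy $L^{-1}d(p,q)-C\le d(\varphi p,\varphi q)\le Ld(p,q)+C$. For $r=L(C+2)/2$ we have
$$\Pack(\cB(x,T),r)\le\Pack(\cB(\varphi x,LT+C),1).$$
So $\hcov(X)\le L\,\hcov(X')$ by Proposition \ref{scale}, and we apply Theorem \ref{A}.(i).
\end{proof}

\section{Examples}\label{sec-examples}

The first two examples concern the assumptions of Theorem \ref{A}.

\begin{ex}[Geodesic completeness and properness]\label{ex-hyp}
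As in \cite[Section 2.1]{Cav24}, attach $\lceil e^j\rceil$ unit segments to each positive integer $j\in\mathbb R$. This tree is proper but not geodesically complete. Its covering entropy is $1$ at scale $\frac12$ and $0$ at scale $2$. It contains only one line, so its Lipschitz-topological entropy is $0$.

Next, glue infinitely many rays at their origins. This is a GCB-space that is not proper, and its covering entropy is infinite. A compact set of lines uses only finitely many rays, so the Lipschitz-topological entropy is $0$.
\end{ex}

\begin{ex}[Finite dimension]
For each integer $j\ge2$ put $k_j=\lceil j/\log j\rceil$ and glue the origin of $\mathbb R^{k_j}$ to the point $j\in\mathbb R$. The resulting space $X$ is proper, geodesically complete and CAT$(0)$. The ball $\cB(0,T)$ consists of a segment and of Euclidean balls of radius $T-j$ and dimension $k_j\le(1+o(1))T/\log T$, for $j\le T$.

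A ball of radius $\rho$ in $\mathbb R^k$ has packing number at scale $1$ between $(\rho/2)^k$ and $(\rho+1)^k$. Its volume is $\omega_k\rho^k$, and $\log\omega_k=-\frac k2\log k+O(k)$. For the upper bounds we sum over $j\le T$, noting that $k\log T-\frac k2\log k$ is increasing for $k\le T$. For the lower bounds we take $j=\lfloor(1-\varepsilon)T\rfloor$ and let $\varepsilon\to0$. We find
$$\hcov(X)=1,\qquad h_{\mu_X}(X)=\tfrac12.$$
This uses the standard normalization of the measures $\Haus^k$, which is irrelevant in finite dimension. We do not know whether some other normalization gives the equality in all proper GCB-spaces.
\end{ex}

The remaining examples concern the form of the uniform estimates.

\begin{ex}[The exponent in Theorem \ref{B}]
Fix $R>4r$ and let $A=\cB(0,D)\subseteq\mathbb R^k$. Then $\Pack(A,r)\ge(D/2r)^k$ and $\Pack(\cB(A,D),R)\le(2D/R+1)^k$. Suppose that $\Pack(A,r)^a\le C\cdot\Pack(\cB(A,D),R)$ holds for all $k$, with $C$ independent of $k$. Then
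$$a\le\frac{\log(2D/R+1)}{\log(D/2r)}=1-\frac{\log(R/4r)+o(1)}{\log D}\qquad\text{as }D\to\infty.$$
For comparison, Theorem \ref{B} gives the exponent $1-\frac{\log(2R/r)+o(1)}{\log D}$.
\end{ex}

\begin{ex}[The exponent in Theorem \ref{C}]
Fix integers $D\ge1$ and $g\ge2\pi(1+D)$. For every $m\ge3$ there is a finite connected $m$-regular graph of girth at least $g$ \cite{ES63}. Let $v$ be its number of vertices and give each edge length $2\pi/g$. The Euclidean cone $X$ over this graph, with tip $o$, is a proper, geodesically complete CAT$(0)$ space of dimension $2$. Each point of $\cB(o,1+D)$ is within $\frac12$ of a point of the same ball lying on a ray over a vertex. Hence
$$\Pack(\cB(o,1+D),1)\le(D+2)v,\qquad\text{while}\qquad\mu_X(\cB(o,1))=\frac{\pi mv}{2g}.$$
The ratio is unbounded as $m\to\infty$. So \eqref{eq-C-vol} fails for $\varepsilon=0$, and hence so does \eqref{eq-C}.
\end{ex}

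\begin{ex}[The shift in time]
Attach $\lceil e^{2^j}\rceil$ rays to the point $2^j\in\mathbb R$, for each $j\ge1$. This tree is a proper GCB-space. At the times $T=2^j+1$, both $\mu_X(\cB(0,T))$ and $\Pack(\cB(0,T),\frac12)$ are at least $e^{T-1}$, whereas $\Pack(\cB(0,T),1)\le e^{T/2+o(T)}$. So the functions $\frac1T\log(\cdot)$ that define the entropies need not be close at the same time $T$, although they have the same upper limit and the same lower limit.
\end{ex}

\end{document}
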